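\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{times,amsmath,amssymb,mathrsfs,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\overline{\nu}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\dist}{\operatorname{dist}}

\title[The Robin Laplacian in corner domains]{A short proof of the ground state asymptotics for the Robin Laplacian in corner domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bruneau and Popoff on the first eigenvalue of the Robin Laplacian with a large attractive parameter in a corner domain. It works in every dimension and gives the same remainders. We use the best local constant in a dilation invariant trace inequality, and we show that every small ball lies in an almost isometric chart onto some tangent cone. Both bounds then follow from the IMS formula with balls of a single radius, and no spectral theory of cones is needed. The results on the essential spectrum of cones and on $\delta$-interactions are recovered as applications.
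\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context: the limit of a large Robin parameter}
Let $\Omega$ be a corner domain in a Riemannian manifold $M$ of dimension $n$ without boundary (see Section \ref{S:CD}). For $\alpha>0$, the Robin Laplacian has the quadratic form
$$\cQ_\alpha[\Omega](u)=\|\nabla u\|_{L^2(\Omega)}^2-\alpha\|u\|_{L^2(\partial\Omega)}^2,\qquad u\in H^1(\Omega).$$
Its first eigenvalue $\lambda(\Omega,\alpha)$ is the infimum of this form under the constraint $\|u\|_{L^2(\Omega)}=1$.

As $\alpha\to+\infty$, the ratio $\lambda(\Omega,\alpha)/\alpha^2$ tends to $-1$ for a smooth domain \cite{LOS,LZ}, while for a Lipschitz domain it may have no limit \cite{DP}. For piecewise smooth domains, Levitin and Parnovski \cite{LP} expressed the limit in terms of the tangent cones. Bruneau and Popoff \cite{BP} proved that this expression is finite for all corner domains and estimated the remainder; see also the exposition in \cite{Pop}. Much finer results are now available for polygons \cite{KOP,Pan}, but we know of no other proof of the general theorem. The aim of this article is to give a simpler one.

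\subsection{Local energies and chains of cones}
For an admissible cone $\Pi\subset\R^n$ we write $\cQ[\Pi]=\cQ_1[\Pi]$, and we call $E(\Pi)$ the infimum of this form on normalized functions. If $\Pi_x$ is the tangent cone to $\Omega$ at $x$, then $E(\Pi_x)$ is the \emph{local energy} at $x$, and we put
$$\sE(\Omega)=\inf_{x\in\overline\Omega}E(\Pi_x).$$
Local energies are nonpositive and vanish in $\Omega$, so only boundary points matter here.

Write $\Pi=V\times\Gamma$, where $V$ is the largest subspace along which $\Pi$ is translation invariant and $\Gamma\subset V^\perp$ is the \emph{reduced cone}. Let $d(\Pi)=\dim V^\perp$, and let $\omega$ be the \emph{section} of $\Gamma$, that is, the set of its unit vectors. For $\theta\in\overline\omega$, let $\Pi_\theta$ be the tangent cone to $\Pi$ at $\theta$, and put
$$\sE^*(\Pi)=\inf_{\theta\in\overline\omega}E(\Pi_\theta),\qquad \sE^*(\R^n)=+\infty.$$

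\begin{definition}\label{D:nu}
A \emph{chain} is a sequence of cones $\Pi^0,\dots,\Pi^k$ in which each cone comes from the previous one by an operation $\Pi\mapsto\Pi_\theta$. The \emph{depth} $\nu(\Pi)$ is the least $k$ such that $\Pi^k$ is polyhedral for every chain with $\Pi^0=\Pi$. A cone $\Pi$ is \emph{terminal} if it is polyhedral or if $E(\Pi)<\sE^*(\Pi)$.

We set $\nb_+=\max_{x\in\overline\Omega}\nu(\Pi_x)$. We let $\nb$ be the least $k$ for which some chain leads from a tangent cone $\Pi^0$ of $\Omega$ to a terminal cone $\Pi^k$ with $E(\Pi^k)=\sE(\Omega)$.
\end{definition}

\subsection{Results for the Robin Laplacian}
We prove the following three statements, which are Theorems 1.2--1.4 of \cite{BP}. The main one is the third.

\begin{theorem}\label{T:cone}
Let $\Pi\subset\R^n$ be an admissible cone.
\begin{enumerate}
\item The form $\cQ[\Pi]$ is bounded below and closed on $H^1(\Pi)$. It therefore defines a self-adjoint operator $L[\Pi]$.
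\item If $\Pi\neq\R^n$, the essential spectrum of $L[\Gamma]$ has infimum $\sE(\omega)$, read as $0$ when $\Gamma$ is a half-line.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:lsc}
The local energy of a corner domain $\Omega$ is lower semicontinuous on $\overline\Omega$, and $\sE(\Omega)$ is finite and attained.
\end{theorem}

\begin{theorem}\label{T:main}
Let $\Omega$ be a corner domain of dimension $n\geq2$. Then $0\leq\nb\leq\nb_+\leq n-2$, and there are constants $C^\pm>0$ such that, for all large $\alpha$,
$$-C^-\alpha^{2-\frac{2}{2\nb_++3}}\leq\lambda(\Omega,\alpha)-\alpha^2\sE(\Omega)\leq C^+\alpha^{2-\frac{2}{2\nb+3}}.$$
\end{theorem}

Our integers $\nb$ and $\nb_+$ never exceed those of \cite{BP}; see Remark \ref{R:nu}.

The proof in \cite{BP} takes two tools from Bonnaillie-No\"el, Dauge and Popoff \cite{BDP}: a covering with bounded overlap by balls of several sizes, and a semicontinuity theorem based on a distance between singular chains. It then runs an induction on the dimension through the eigenvalue bound, the essential spectrum of cones and the semicontinuity. The upper bound starts from an exponentially decaying eigenfunction.

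Our proof of Theorem \ref{T:main} uses none of these. It rests on three observations.
\begin{itemize}
\item The number $|E(\Pi_x)|^{1/2}$ is the decreasing limit, as $r\to0$, of the best constants in a trace inequality on the balls $\cB(x,r)$. This gives the semicontinuity at once.
\item \emph{Every} ball of small radius $r$ lies in a chart of distortion $O(r^{1/(\nb_++1)})$, provided that we allow the chart to be centered at another point. So no special covering is needed for the lower bound.
\item On a cone, the same IMS formula produces a function supported in a ball of radius $R$ whose energy is within $O(R^{-2})$ of the infimum. This function replaces the eigenfunction in the upper bound.
\end{itemize}

Several ideas are borrowed. Chains, the alternative between $E<\sE^*$ and $E=\sE^*$, and the transport of test functions along a chain come from \cite{BDP,BP}; transport from a tangent cone is already in \cite{LP}. The distinction between points near to and far from a vertex, in Lemma \ref{L:balls}, is the one behind the coverings of \cite{BDP}, and estimates related to its polyhedral case appear in \cite{ACH}. Local trace constants were introduced for $BV$ functions by Anzellotti and Giaquinta \cite{AG}. Finding a ball of almost minimal energy by localization is a classical device, see for instance Lieb \cite{Lieb}.

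\subsection{Organisation of the article}
Section \ref{S:CD} contains the geometric definitions. Section \ref{S:K} introduces the trace constants and proves Theorems \ref{T:cone}(1) and \ref{T:lsc}. The two bounds of Theorem \ref{T:main} are proved in Sections \ref{S:LB} and \ref{S:UB}. Section \ref{S:App}, which is not needed for the main theorem, treats Theorem \ref{T:cone}(2) and the $\delta$-interaction.

\section{Corner domains}\label{S:CD}

\subsection{Tangent cones and the recursive definition}
We use the class of \cite{Dau,BP}. A \emph{cone} is a nonempty open subset of a Euclidean space which is invariant under positive dilations and equal to the interior of its closure (as in \cite{BP}, there are no cracks).

Let $\Omega\subset M$ be open and $x\in\overline\Omega$. A \emph{local map} at $x$ is a smooth diffeomorphism $\psi$ from an open set $U\ni x$ onto an open subset of $T_xM\simeq\R^n$ such that, for some cone $\Pi_x$,
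$$\psi(x)=0,\qquad \rd\psi(x)=\Id,\qquad \psi(U\cap\Omega)=\psi(U)\cap\Pi_x.$$
The \emph{tangent cone} $\Pi_x$ does not depend on $\psi$: its complement consists of the initial velocities of the curves in $M\setminus\Omega$ that start at $x$.

The \emph{admissible} cones of $\R$ are $\R_+$, $\R_-$ and $\R$. A \emph{corner domain} is a nonempty, relatively compact open set with an admissible tangent cone at each point of its closure. For $n\geq2$, a cone of $\R^n$ is admissible if its section is a corner domain of $\dS^{n-1}$.

A cone $\R\times C$ is admissible if and only if $C$ is. This follows by induction, since the section of $\R\times C$ has tangent cone $C$ at the two poles, and elsewhere has tangent cones $\R\times C'$ with $C'$ tangent to the section of $C$. In particular reduced cones are admissible.

An admissible cone $\Pi=V\times\Gamma$ also has admissible tangent cones everywhere. At points of $V$ we get $\Pi$. At $v+t\theta$, with $v\in V$, $t>0$ and $\theta\in\overline\omega$, polar coordinates give
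\begin{equation}\label{E:child}
\Pi_\theta=V\times\R\theta\times C_\theta,
\end{equation}
where $C_\theta$ is the tangent cone to $\omega$ at $\theta$. Hence $d(\Pi_\theta)<d(\Pi)$.

\subsection{Polyhedral cones}
A cone $\Pi$ is \emph{polyhedral} if finitely many linear hyperplanes $H_1,\dots,H_N$ cover $\partial\Pi$. It is then the interior of a union of closed cells of this arrangement, and so it has the following property.
\begin{itemize}
\item[(P)] Suppose that the ball $\cB(y,\rho)$ meets $\Pi$, and that every $H_j$ meeting it contains $y$. Then $y\in\overline\Pi$, the translation $z\mapsto z-y$ is a local map on this ball, and $\Pi_y$ is polyhedral.
\end{itemize}
A corner domain of $\dS^1$ has finitely many boundary points, so admissible cones with $d(\Pi)\leq2$ are polyhedral. Since $d$ decreases strictly along a chain, we have $\nb_+\leq n-2$ for $n\geq2$.

\section{Trace constants and change of variables}\label{S:K}

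In this section $\Omega$ is a corner domain or an admissible cone. Functions are real valued, and $\|\cdot\|$, $\|\cdot\|_\partial$ are the norms of $L^2(\Omega)$, $L^2(\partial\Omega)$. Traces are taken on the smooth part of $\partial\Omega$; the rest has zero area, by induction on the dimension. The letter $C$ denotes constants that may change from line to line.

\subsection{A dilation invariant constant}
For an open set $U$ of the ambient space, consider the functions $u\in H^1(\Omega)$ that vanish outside a compact subset of $U$. Let $\lambda(\Omega,\alpha;U)$ be the infimum of $\cQ_\alpha[\Omega](u)/\|u\|^2$ over these functions, and let $K(\Omega;U)$ be the least $K\in[0,+\infty]$ such that they all satisfy
$$\|u\|_\partial^2\leq 2K\|u\|\,\|\nabla u\|.$$
Completing the square gives
\begin{equation}\label{E:square}
\lambda(\Omega,\alpha;U)\geq-\alpha^2K(\Omega;U)^2.
\end{equation}
On a cone $\Pi=V\times\Gamma$ we have, for $v\in V$ and $t>0$,
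\begin{equation}\label{E:scaling}
K(\Pi;v+tU)=K(\Pi;U),\qquad \lambda(\Pi,1;v+tU)=t^{-2}\lambda(\Pi,t;U).
\end{equation}
Thus $K(\Pi;U)$ has the same value $K(\Pi)$ for all neighborhoods $U$ of $0$. Functions with bounded support are dense, so $K(\Pi)$ is the best constant on all of $H^1(\Pi)$. If $\|u\|=1$, the Rayleigh quotient of $u(t\,\cdot)$ is $t^2\|\nabla u\|^2-t\|u\|_\partial^2$. Minimizing in $t$ and then in $u$, we find
\begin{equation}\label{E:EK}
E(\Pi)=-K(\Pi)^2.
\end{equation}

\begin{lemma}\label{L:finite}
For every admissible cone $\Pi\subset\R^n$, the constant $K(\Pi)$ is finite.
\end{lemma}

\begin{proof}
We show that $\int_{\partial\Pi}|f|\leq C\int_\Pi|\nabla f|$ for $f\in W^{1,1}(\Pi)$; the choice $f=u^2$ then gives the lemma. This is clear for $n=1$. Let $n\geq2$ and $\sigma=\Pi\cap\dS^{n-1}$. The inequality in dimension $n-1$, finitely many local maps and a partition of unity give $\int_{\partial\sigma}|g|\leq C\int_\sigma(|\nabla g|+|g|)$. Take $g=f(r\,\cdot)$ and integrate against $r^{n-2}\rd r$:
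$$\int_{\partial\Pi}|f|\leq C\int_\Pi\Big(|\nabla f|+\frac{|f|}{|x|}\Big).$$
The last term is controlled by Hardy's inequality
\begin{equation}\label{E:Hardy}
\int_\Pi\frac{|f|}{|x|}\leq\frac1{n-1}\int_\Pi|\nabla f|,
\end{equation}
which results from integrating $|f(r\theta)|\leq\int_r^\infty|\nabla f(s\theta)|\,\rd s$ against $r^{n-2}\rd r\,\rd\theta$.
\end{proof}

It follows that
\begin{equation}\label{E:formbound}
\|u\|_\partial^2\leq\tfrac12\|\nabla u\|^2+2K(\Pi)^2\|u\|^2,\qquad u\in H^1(\Pi),
\end{equation}
and this proves Theorem \ref{T:cone}(1).

\subsection{Almost isometric maps and infimum of the local energies}

\begin{definition}
A local map at $y$ with domain $U$ is an \emph{$\eps$-map} if $U\subset\cB(y,\eps)$ and $\|\rd\psi-\Id\|\leq\eps$ on $U$.
\end{definition}

Here $\eps$ is small. On a manifold we identify $T_zM$ with $T_yM$ by parallel transport along the short geodesic. This is an isometry, equal to $\Id+O(\dist(y,z))$ in fixed coordinates.

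Composition with an $\eps$-map multiplies each of $\|u\|^2$, $\|\nabla u\|^2$ and $\|u\|_\partial^2$ by a factor $1+O(\eps)$, with a constant depending only on $n$. As $\psi(U)$ is a neighborhood of $0$, we get
\begin{equation}\label{E:compare}
K(\Omega;U)=(1+O(\eps))\,K(\Pi_y).
\end{equation}
A fixed local map at $x$, restricted to $\cB(x,r)$, is a $Cr$-map. Since $K(\Omega;U)$ increases with $U$, we deduce
\begin{equation}\label{E:local}
K(\Pi_x)=\inf_{U\ni x}K(\Omega;U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:lsc}]
If $K(\Pi_x)<\kappa$, then \eqref{E:local} gives an open set $U\ni x$ with $K(\Omega;U)<\kappa$, and then $K(\Pi_y)<\kappa$ for all $y\in U\cap\overline\Omega$. By \eqref{E:EK}, the local energy is lower semicontinuous. It is finite by Lemma \ref{L:finite}, so it has a finite minimum on each nonempty compact subset of $\overline\Omega$.
\end{proof}

This argument and \eqref{E:local} apply to $\Omega=\Pi$ as well. For $\Pi\neq\R^n$ they give
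\begin{equation}\label{E:mono}
E(\Pi)\leq\sE^*(\Pi)=\min_{\theta\in\overline\omega}E(\Pi_\theta).
\end{equation}

\subsection{Localization in balls of equal radius}\label{SS:IMS}
Let $r>0$ be small, or arbitrary if $\Omega$ is a cone. Choose a maximal $r/4$-separated set $(x_i)_{i\geq1}$ in $\overline\Omega$, and put
$$f_i=\big(\tfrac r2-\dist(\cdot,x_i)\big)_+,\qquad \chi_i=f_i\Big(\sum_jf_j^2\Big)^{-1/2}.$$
On $\overline\Omega$ we have $\sum f_j^2\geq r^2/16$, and the supports have bounded overlap by comparison of volumes. Hence $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\leq Cr^{-2}$. Expanding the gradients gives the IMS formula (see \cite{Sim})
\begin{equation}\label{E:IMS0}
\cQ_\alpha[\Omega](u)=\sum_i\cQ_\alpha[\Omega](\chi_iu)-\sum_i\|u\nabla\chi_i\|^2.
\end{equation}
Therefore, with $\lambda(\Pi,1)=E(\Pi)$ in the case of a cone,
\begin{equation}\label{E:IMS}
\lambda(\Omega,\alpha)\geq\inf_{x\in\overline\Omega}\lambda(\Omega,\alpha;\cB(x,r))-Cr^{-2}.
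\end{equation}

\section{Lower bound: a single scale}\label{S:LB}

The main point is the following geometric fact.

\begin{lemma}\label{L:balls}
Let $\Omega$ be a corner domain or an admissible cone, and let $X\subset\overline\Omega$ be a compact set on which $\nu(\Pi_x)\leq k$. There are $C,r_0>0$ such that every ball $\cB(x,r)$ with $x\in X$ and $r<r_0$ lies in the domain of a $Cr^{1/(k+1)}$-map at some point of $\overline\Omega$.
\end{lemma}

\begin{proof}
We use induction on $k$.

\smallskip
\emph{Step 1: reduction to cones.} It suffices to prove the conclusion for a cone $\Pi$ with $\nu(\Pi)\leq k$ and for centers $x\in\overline\Pi$ with $|x|\leq1$. Indeed, $X$ is covered by finitely many sets $F(\cB(0,\rho))$ with $\rho\leq1$, where $F$ is the inverse of a local map at a point of $X$ and is defined near $\overline{\cB(0,2\rho)}$. Let $\Pi$ be the corresponding cone and $x\in\overline\Pi\cap\cB(0,\rho)$. For small $r$ we have $\cB(F(x),r)\subset F(\cB(x,Cr))$.

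Let $\psi$ be an $\eps$-map of $\Pi$ at $y$ whose domain contains $\cB(x,Cr)$. For small $\eps$ this domain lies in $\cB(0,2\rho)$, and $\rd F(y)\circ\psi\circ F^{-1}$ is a local map of $\Omega$ at $F(y)$. Its differential at $F(z)$ is
$$\rd F(y)\,\rd\psi(z)\,\rd F(z)^{-1}=\Id+O(\eps),$$
because $|z-y|<\eps$. So it is a $C\eps$-map, with $C$ depending only on $F$.

\smallskip
\emph{Step 2: $\Pi$ is polyhedral.} This covers the case $k=0$. By equivalence of norms in finite dimension, there is $A$ such that
$$\dist\Big(y,\bigcap_{j\in J}H_j\Big)\leq A\max_{j\in J}\dist(y,H_j)$$
for all $y\in\R^n$ and all nonempty $J\subset\{1,\dots,N\}$. Start from $\cB(x,r)$. If some $H_j$ meets the current ball and misses its center, project the center onto the intersection of all the $H_j$ that meet the ball, and multiply the radius by $A+1$. The new ball contains the old one, and its center lies on more hyperplanes. After at most $N$ steps (P) applies, and a translation is the required map, with $\eps=(A+1)^Nr$.

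\smallskip
\emph{Step 3: $\Pi$ is not polyhedral.} Then $k\geq1$, and $\nu(\Pi_\theta)\leq k-1$ for all $\theta\in\overline\omega$. Write $r=\eps^{k+1}$. After a translation along $V$, we may assume that $x=t\theta$ with $0\leq t\leq1$ and $\theta\in\overline\omega$.

If $t\leq\eps$, then $\cB(x,r)\subset\cB(0,2\eps)$, and the identity is a $2\eps$-map on this ball.

If $t>\eps$, then $\cB(x,r)\subset t\,\cB(\theta,\eps^k)$. By the induction hypothesis for the compact set $\overline\omega\subset\overline\Pi$, the ball $\cB(\theta,\eps^k)$ lies in the domain of a $C\eps$-map $\psi$. Since $t\leq1$, the map $z\mapsto t\psi(z/t)$ is again a $C\eps$-map, and its domain contains $\cB(x,r)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
Apply the lemma with $X=\overline\Omega$, $k=\nb_+$ and $r=\eps^{k+1}$. By \eqref{E:compare} and \eqref{E:EK},
$$K(\Omega;\cB(x,r))^2\leq|\sE(\Omega)|+C\eps\qquad\text{for all }x\in\overline\Omega.$$
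Then \eqref{E:square} and \eqref{E:IMS} give
$$\lambda(\Omega,\alpha)\geq\alpha^2\sE(\Omega)-C\alpha^2\eps-C\eps^{-2k-2},$$
and we take $\eps=\alpha^{-2/(2k+3)}$.
\end{proof}

\section{Upper bound: energies of truncated cones}\label{S:UB}

For an admissible cone $\Pi$, put $E_R(\Pi)=\lambda(\Pi,1;\cB(0,R))$. This quantity decreases to $E(\Pi)$ as $R\to+\infty$. We estimate the rate for terminal cones and then follow it back along a chain.

\subsection{Terminal cones}

\begin{lemma}\label{L:far}
For each $\mu<\sE^*(\Pi)$ there is $A>0$ such that $\lambda(\Pi,1;\cB(x,R))\geq\mu$ whenever $R>0$, $x\in\overline\Pi$ and $\dist(x,V)\geq AR$.
\end{lemma}

\begin{proof}
By \eqref{E:local}, the open sets $U$ with $-K(\Pi;U)^2>\mu$ cover $\overline\omega$. By compactness there is $A$ such that each ball $\cB(\theta,1/A)$, $\theta\in\overline\omega$, lies in one of them. If $x=v+t\theta$ with $t\geq AR$, then $\cB(x,R)\subset v+t\,\cB(\theta,1/A)$. We conclude by \eqref{E:scaling} and \eqref{E:square}.
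\end{proof}

\begin{lemma}\label{L:terminal}
If $\Pi$ is terminal, then $E_R(\Pi)\leq E(\Pi)+CR^{-2}$ for large $R$.
\end{lemma}

\begin{proof}
Suppose first that $E(\Pi)<\sE^*(\Pi)$, and fix $\mu$ strictly between these numbers. By \eqref{E:IMS}, for each $R$ there is $x\in\overline\Pi$ with
$$\lambda(\Pi,1;\cB(x,R))\leq E(\Pi)+CR^{-2}.$$
For large $R$ this is less than $\mu$, so $\dist(x,V)<AR$ by Lemma \ref{L:far}. A translation along $V$ moves the ball into $\cB(0,(A+1)R)$. Hence $E_{(A+1)R}(\Pi)\leq E(\Pi)+CR^{-2}$.

For polyhedral cones we use induction on $d(\Pi)$. By the first case, which includes $d(\Pi)=0$, and by \eqref{E:mono}, we may assume that $E(\Pi)=E(\Pi_\theta)$ for some $\theta\in\overline\omega$. By (P), the cone $\Pi_\theta$ is polyhedral, and $\Pi$ coincides with $\theta+\Pi_\theta$ in some ball $\cB(\theta,\rho)$. Dilating by $R/\rho$ gives $E_{R+R/\rho}(\Pi)\leq E_R(\Pi_\theta)$, and the induction hypothesis applies to $\Pi_\theta$.
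\end{proof}

\subsection{From a terminal cone back to the domain}

\begin{lemma}\label{L:transfer}
Let $\Omega$ be a corner domain or an admissible cone, let $x\in\overline\Omega$, and let $U\ni x$ be open. There are $c,C>0$ such that
$$\alpha^{-2}\lambda(\Omega,\alpha;U)\leq E_R(\Pi_x)+CR/\alpha\qquad\text{for }1\leq R\leq c\alpha.$$
\end{lemma}

\begin{proof}
Let $u$ be a normalized test function for $E_R(\Pi_x)$. We may assume that $\cQ[\Pi_x](u)\leq E_1(\Pi_x)+1$. By \eqref{E:formbound}, $\|\nabla u\|$ and $\|u\|_\partial$ are then bounded independently of $u$ and $R$. Fix a local map $\psi$ at $x$. For small $R/\alpha$, the set $\psi^{-1}(\cB(0,R/\alpha))$ lies in $U$, and $\psi$ is a $CR/\alpha$-map on it. So $w=u(\alpha\psi(\cdot))$ satisfies
$$\frac{\cQ_\alpha[\Omega](w)}{\alpha^2\|w\|^2}=\cQ[\Pi_x](u)+O(R/\alpha).$$
It remains to take the infimum over $u$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
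We first check that $\nb$ exists and that $\nb\leq\nb_+$. By Theorem \ref{T:lsc}, some tangent cone $\Pi^0$ has energy $\sE(\Omega)$. As long as $\Pi^j$ is not terminal, \eqref{E:mono} provides a next cone $\Pi^{j+1}$ with the same energy. By the definition of depth, this stops after at most $\nb_+$ steps.

Now take a chain $\Pi^0,\dots,\Pi^{\nb}$ as in Definition \ref{D:nu}. Say that a function $h$ \emph{has index} $s>0$ if $h(R)\leq\sE(\Omega)+CR^{-1/s}$ for large $R$. In Lemma \ref{L:transfer}, if $R\mapsto E_R(\Pi_x)$ has index $s$, then the choice $R=\alpha^{s/(s+1)}$ shows that the left-hand side has index $s+1$ as a function of $\alpha$.

By Lemma \ref{L:terminal}, $E_R(\Pi^{\nb})$ has index $\frac12$. Apply Lemma \ref{L:transfer} to the cone $\Pi^{j-1}$, at the unit vector where its tangent cone is $\Pi^j$, with $U=\cB(0,2)$. By \eqref{E:scaling} the left-hand side is $E_{2\alpha}(\Pi^{j-1})$. Each step back along the chain thus adds one to the index, and $E_R(\Pi^0)$ has index $\nb+\frac12$. A last application, to $\Omega$ with $U=M$, shows that $\alpha^{-2}\lambda(\Omega,\alpha)$ has index $\nb+\frac32$. This is the upper bound.
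\end{proof}

\begin{remark}\label{R:nu}
By \eqref{E:child}, the cones in our chains are the tangent structures of \cite{BP}. In \cite[Section 7.1]{BP}, one picks a chain ending in a cone $\Pi$ with $E(\Pi)=\sE(\Omega)<\sE^*(\Pi)$, and $\nb$ is the first rank at which this chain is polyhedral. By \eqref{E:mono} all its cones have energy $\sE(\Omega)$, so our $\nb$ is no larger. Our $\nb_+$ is that of \cite[Lemma 4.1]{BP}, except that we count the steps of a chain instead of its points. This can only lower it, and it gives the value $0$ stated there for polyhedral domains.
\end{remark}

\section{Applications}\label{S:App}

\subsection{Essential spectrum of a reduced cone}
We prove Theorem \ref{T:cone}(2) by an argument of Persson type \cite{Per}. Separation of variables and \eqref{E:child} give $\sE(\omega)=\sE^*(\Gamma)$. By the spectral theorem, the bottom $\Sigma$ of the essential spectrum of $L[\Gamma]$ is the infimum of $\liminf\cQ[\Gamma](u_j)$ over the normalized sequences in $H^1(\Gamma)$ that tend weakly to $0$ in $L^2(\Gamma)$.

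\smallskip
\emph{Upper bound.} Let $\theta\in\overline\omega$. Lemma \ref{L:transfer} with $U=\{|z|>1/2\}$ and \eqref{E:scaling} give
$$\limsup_{\alpha\to+\infty}\lambda(\Gamma,1;\{|z|>\alpha/2\})\leq E_R(\Gamma_\theta).$$
Normalized functions whose supports go to infinity tend weakly to $0$, so $\Sigma\leq E_R(\Gamma_\theta)$. Letting $R\to+\infty$ and minimizing in $\theta$, we get $\Sigma\leq\sE^*(\Gamma)$.

\smallskip
\emph{Lower bound.} For any admissible cone, the restriction $H^1(\Pi)\to L^2(\Pi\cap\cB(0,R))$ is compact. For $d(\Pi)\leq1$ this is Rellich's theorem. For $d(\Pi)\geq2$, compactness away from $V$ follows from local maps and induction on $d(\Pi)$. No mass concentrates near $V$, because \eqref{E:Hardy} in $V^\perp$ gives $\int_\Pi u^2/\dist(\cdot,V)\leq2\|u\|\,\|\nabla u\|$.

Let $(u_j)$ be a sequence as above with $\cQ[\Gamma](u_j)$ bounded. It is bounded in $H^1(\Gamma)$ by \eqref{E:formbound}, so it tends to $0$ in $L^2$ on bounded sets. Fix $\mu<\sE^*(\Gamma)$ and apply \eqref{E:IMS0} with radius $R$. By Lemma \ref{L:far}, the terms with $|x_i|\geq AR$ are at least $\mu\|\chi_iu_j\|^2$. The finitely many others are at least $E(\Gamma)\|\chi_iu_j\|^2$, and for them $\|\chi_iu_j\|\to0$. Hence $\liminf\cQ[\Gamma](u_j)\geq\mu-CR^{-2}$. Since $R$ and $\mu$ are arbitrary, $\Sigma\geq\sE^*(\Gamma)$. \qed

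\subsection{Schr\"odinger operator with a \texorpdfstring{$\delta$}{delta}-interaction}
The following is \cite[Theorem 1.5]{BP}.

\begin{theorem}
Theorems \ref{T:cone}--\ref{T:main} also hold for the form $\|\nabla u\|_{L^2(M)}^2-\alpha\|u\|_{L^2(\partial\Omega)}^2$ on $H^1(M)$, when all energies are defined by the corresponding forms on $H^1(\R^n)$.
\end{theorem}

\begin{proof}
Take all volume integrals over the ambient space. This can only decrease $K(\Pi)$, so Lemma \ref{L:finite} still holds. Local maps are ambient diffeomorphisms, so the changes of variables are the same.

Only the partition of Section \ref{SS:IMS} must be modified, as it has to cover the ambient space. We add $f_0=\min(r,\dist(\cdot,\overline\Omega))$ to the functions $f_i$; then $\sum f_j^2\geq r^2/64$ everywhere. Since $\chi_0$ vanishes on $\partial\Omega$, the form is nonnegative at $\chi_0u$. Thus \eqref{E:IMS} holds with the infimum replaced by its minimum with $0$. This changes nothing in the two lower bounds, where the local terms are compared with nonpositive numbers. It changes nothing in Lemma \ref{L:terminal} either: if $\Pi=\R^n$ then $\chi_0=0$, and otherwise $\partial\Pi$ has positive area, so that $E(\Pi)+CR^{-2}<0$ for large $R$ by \eqref{E:EK}.
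\end{proof}

\end{document}
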